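\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.1in]{geometry}

\newtheorem{theorem}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{proposition}[equation]{Proposition}
\newtheorem{corollary}[equation]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[equation]{Definition}
\newtheorem{example}[equation]{Example}
\numberwithin{equation}{subsection}

\newcommand{\Fq}{\mathbb{F}_{q}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\LL}{\mathbb{L}}
\newcommand{\TT}{\mathbb{T}_{\theta}}
\newcommand{\ok}{\overline{k}}
\newcommand{\fs}{\mathfrak{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bg}{\mathbf{g}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\oZ}{\overline{\mathcal{Z}}}
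\newcommand{\hL}{\widehat{\mathcal{L}}}
\newcommand{\hpsi}{\widehat{\psi}}
\newcommand{\laurent}[2]{{#1 (\!( #2 )\!)}}
\newcommand{\power}[2]{{#1 [\![ #2 ]\!]}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Mat}{Mat}
\DeclareMathOperator{\Li}{Li}
\DeclareMathOperator{\ev}{ev}
\newcommand{\Lis}{\Li^{\star}}

\begin{document}

\title[On Furusho's conjecture over function fields]{On Furusho's conjecture over function fields: an elementary proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chang and Mishiba proved a function field analogue of a conjecture of Furusho: every linear relation with algebraic coefficients among Thakur's multiple zeta values of a given weight also holds among the $v$-adic multiple zeta values. We give a short elementary proof. One series of rational functions of $t$ yields the $\infty$-adic value when it is summed near $t=0$, and the $v$-adic value when it is summed near $t=\infty$. The two sums solve the same triangular Frobenius difference equation, and linear algebra carries relations from the first to the second. The proof uses no $t$-motives and quotes no transcendence theorem.
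\end{abstract}

\maketitle

\section{Introduction}

\subsection{Furusho's conjecture}
For positive integers $s_1,\ldots,s_r$ with $s_1>1$, the real number
\[ \zeta(s_1,\ldots,s_r)=\sum_{n_1>\cdots>n_r\geq 1} n_1^{-s_1}\cdots n_r^{-s_r} \]
is called a multiple zeta value (MZV). Furusho~\cite{F04} constructed $p$-adic counterparts of these numbers by Coleman integration. A conjecture arising from his work \cite{F06,F07} predicts that a rational linear relation among real MZV's remains true when each of them is replaced by its $p$-adic counterpart. That conjecture is open, but Chang and Mishiba~\cite{CM21} settled its analogue in positive characteristic. Our purpose is to give a simpler proof of their theorem.

\subsection{The main result}
Put $A=\Fq[\theta]$, $k=\Fq(\theta)$ and $k_\infty=\laurent{\Fq}{1/\theta}$, with $|\theta|_\infty=q$. Let $v$ be a monic irreducible polynomial in $A$, and let $k_v$ be the corresponding completion of $k$. We write $\CC_\infty$ and $\CC_v$ for completed algebraic closures of $k_\infty$ and $k_v$, and $\ok\subset\CC_\infty$ for the algebraic closure of $k$. An embedding $\ok\hookrightarrow\CC_v$ over $k$ is fixed throughout.

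An \emph{index} is a tuple $\fs=(s_1,\ldots,s_r)$ of positive integers, and its \emph{weight} is $s_1+\cdots+s_r$. Thakur's MZV~\cite{T04} at $\fs$ is
\[ \zeta_A(\fs)=\sum_{\substack{a_1,\ldots,a_r\in A\text{ monic}\\ \deg a_1>\cdots>\deg a_r}} a_1^{-s_1}\cdots a_r^{-s_r}\in k_\infty . \]
It is an explicit $k$-linear combination of values of Carlitz multiple star polylogarithms (CMSPL's). Chang and Mishiba define $\zeta_A(\fs)_v\in k_v$ as the same combination of $v$-adically continued CMSPL's. We recall their definition in full in Sec.~\ref{S:def}.

\begin{theorem}[{Chang--Mishiba \cite[Thm.~6.4.1]{CM21}}]\label{T:main}
For $n\geq 1$, let $\oZ_n\subset\CC_\infty$ and $\oZ_{n,v}\subset\CC_v$ be the $\ok$-spans of the values $\zeta_A(\fs)$ and $\zeta_A(\fs)_v$ respectively, where $\fs$ runs over the indices of weight $n$. The assignment $\zeta_A(\fs)\mapsto\zeta_A(\fs)_v$ extends to a $\ok$-linear surjection
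\[ \oZ_n\twoheadrightarrow\oZ_{n,v}. \]
If $q-1$ divides $n$, then the line $\ok\cdot\zeta_A(n)$ lies in the kernel.
\end{theorem}

\subsection{Strategy of proof}
The proof in \cite{CM21} builds a uniformizable $t$-module for each index from a fiber coproduct of dual $t$-motives. It realizes both MZV's as coordinates of logarithms, applies Yu's sub-$t$-module theorem~\cite{Yu97}, and then studies the resulting sub-$t$-module $v$-adically. Chang, Chen and Mishiba~\cite{CCM22} later treated CMSPL's directly and extended the result to algebraic relations, again by means of Yu's theorem.

We instead deform each CMSPL into a series of rational functions of $t$, and sum this series twice: in $\power{k_\infty}{t}$ and in $\power{A}{1/t}$. This gives two solutions $\psi$ and $\hpsi$ of one triangular difference equation. The $\infty$-adic values are entries of $\psi(\theta)$. The main observation, Proposition~\ref{P:interp}, is that the $v$-adic values are the corresponding entries of $\ev_v(\hpsi)$, where $\ev_v$ is a $v$-adic evaluation at $t=\theta$. For a row vector $\rho$ over $\ok$, the proof then reads
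\begin{equation}\label{E:chain}
\rho\,\psi(\theta)=0\ \Longrightarrow\ P\psi=0\ \Longrightarrow\ P\hpsi=0\ \Longrightarrow\ \rho\,\ev_v(\hpsi)=0,
\end{equation}
where $P$ is a suitable row vector over $\ok[t]$ with $P(\theta)=\rho$. The three implications are Lemmas~\ref{L:lift}, \ref{L:transfer} and~\ref{L:ev}.

We quote three facts. Two of them are already needed to define $\zeta_A(\fs)_v$: the Anderson--Thakur formula for power sums, and the existence of the formal logarithm of a $t$-module. The third is Carlitz's evaluation of $\zeta_A(n)$ for $(q-1)\mid n$, which is used only for the assertion about the kernel.

\subsection{Difference equations and earlier work}
Lemma~\ref{L:lift} is a variant of the criterion of Anderson, Brownawell and Papanikolas \cite[Thm.~3.1.1]{ABP04}; see also \cite{C09}. We prove it from scratch, but the outline is theirs: construct an auxiliary function, show that it vanishes, and twist back. The argument becomes short because we impose a single zero, at $\theta^{1/q^N}$, and then separate exponents modulo $q^N$. Such a separation is the basic device of the automata method, used by Allouche~\cite{Al90} and Berth\'e~\cite{Be93} for the Carlitz period and Carlitz zeta values. Lemma~\ref{L:transfer} is the usual minimal relation argument of difference algebra.

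The $\infty$-adic deformation series come from \cite{P08,AT09,C14}, and their star version appears in \cite{CGM21}. At points where the polylogarithms converge $v$-adically, Chen~\cite{Ch23} and Tsui~\cite{Ts26} use $v$-adic deformations closely related to our $\hpsi$. For $\deg v=1$, Matsuzuki~\cite{Ma26} compares the two kinds of deformations by difference Galois theory. He obtains a lower bound for $v$-adic transcendence degrees, and relies on \cite{CM19,CM21,CCM22} for the direction treated here. Finally, \eqref{E:residue} below is a residue formula for the coefficients of a logarithm. Formulae of this kind go back to Anderson (see \cite{T93}), and Green and Ngo Dac~\cite{GND20} apply a related one to MZV's.

\subsection{Organization of this paper}
Section~\ref{S:key} contains the two lemmas on difference equations. Section~\ref{S:CMSPL} introduces the series to which they are applied. In Section~\ref{S:vadic} we recover the $v$-adic values from these series and prove Theorem~\ref{T:main}. The theorem of \cite{CCM22} on algebraic relations follows in a few more lines.

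\section{The key lemmas}\label{S:key}

\subsection{The set up}
If $f$ is a series or a rational function in $t$, or a matrix of such, then $f^{(i)}$ is obtained by raising all coefficients to the power $q^i$. Put
\[ \LL_i=(t-\theta^q)(t-\theta^{q^2})\cdots(t-\theta^{q^i}),\qquad \LL_0=1,\qquad L_i=\LL_i(\theta)\neq0. \]
The degree in $t$ extends from rational functions to Laurent series in $1/t$, and twisting preserves it.

Let $F\subset\CC_\infty$ be a finite separable extension of $k_\infty$, and let $M$ be a power of $q$. The extension $k_\infty(\theta^{1/M})/k_\infty$ is purely inseparable of degree $M$, so
\begin{equation}\label{E:indep}
\text{the elements $\theta^{j/M}$, $0\leq j<M$, are linearly independent over $F$.}
\end{equation}
Let $\TT(F)$ be the ring of series $f=\sum f_jt^j\in\power{F}{t}$ with $|f_j|_\infty q^j\to0$. It is stable under twisting and carries the two multiplicative norms
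\[ \|f\|=\max_j|f_j|_\infty,\qquad \|f\|_\theta=\max_j|f_j|_\infty q^j . \]
It is complete for the second one. The norm of a vector is the maximum of the norms of its entries. For $i\geq1$ the polynomial $t-\theta^{q^i}$ is a unit of $\TT(F)$ with $\|t-\theta^{q^i}\|_\theta=q^{q^i}$. In particular $\TT(F)$ contains
\[ \cO:=k[t,(t-\theta^q)^{-1}]. \]

\subsection{From values to functions}

\begin{lemma}\label{L:lift}
Let $B\in\GL_m(\cO)$, and let $\psi\in\TT(F)^m$ be a column vector with $\psi=B\psi^{(1)}$. If $\rho\in\Mat_{1\times m}(\ok)$ satisfies $\rho\psi(\theta)=0$, then there is $P\in\Mat_{1\times m}(\ok[t])$ with $P\psi=0$ and $P(\theta)=\rho$.
\end{lemma}

\begin{proof}
\emph{Case 1: $\rho$ has entries in $k$.} After scaling, we may assume that they lie in $A$. Put $B_N=BB^{(1)}\cdots B^{(N-1)}$, so that $\psi=B_N\psi^{(N)}$. Multiply $B$ by a nonzero element of $A$ and a power of $t-\theta^q$ to get a matrix $\widetilde B$ over $A[t]$. The vector
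\[ \rho_N:=\rho\,\widetilde B(\theta)\widetilde B^{(1)}(\theta)\cdots\widetilde B^{(N-1)}(\theta)\in\Mat_{1\times m}(A) \]
is a $k^\times$-multiple of $\rho B_N(\theta)$, so $\rho_N\psi^{(N)}(\theta)=0$. The entries of $\widetilde B^{(i)}(\theta)$ have degree $O(q^i)$. Hence there is an integer $c\geq1$ such that, for all $N$, the entries of $\rho_N$ have degree at most $cq^N$.

Let $V$ be the $\Fq[t]$-module generated by the $m(c+1)$ entries of $\psi,\theta\psi,\ldots,\theta^c\psi$. Every nonzero $a\in\Fq[t]$ has $\|a\|=1$, so nonzero elements of $V$ with distinct norms $\|\cdot\|$ are linearly independent over $\Fq[t]$. Thus $\|\cdot\|$ takes finitely many values on $V$, and there is $\delta>0$ with
\begin{equation}\label{E:gap}
\|f\|\geq\delta\quad\text{for all nonzero }f\in V.
\end{equation}
Put $\kappa=q^c\|\psi\|_\theta$. Choose an integer $D\geq1$ with $\kappa q^{1-D}<\delta$, and then choose $N$ with $M:=q^N>m(c+1)D$.

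Let $\lambda\in A$ have degree less than $M$. The entries of $\lambda\rho_N$ are $\Fq$-linear combinations of the monomials $\theta^{iM+j}$ with $0\leq i\leq c$ and $0\leq j<M$. Replacing each $\theta^{iM+j}$ by $\theta^it^j$ gives a row vector $Q$ over $A[t]$ with
\[ \deg_\theta Q\leq c,\qquad \deg_tQ<M,\qquad Q^{(N)}(\theta)=\lambda\rho_N . \]
The requirement $\deg_tQ\leq M-D$ imposes at most $m(c+1)D$ homogeneous $\Fq$-linear conditions on the $M$ coefficients of $\lambda$. We can therefore fix $\lambda\neq0$ satisfying it. Then $f=\sum f_jt^j:=Q\psi$ lies in $V$, and $\|f\|_\theta\leq\kappa q^{M-D}$. That is,
\begin{equation}\label{E:coeff}
|f_j|_\infty\leq\kappa q^{M-D-j}\qquad(j\geq0).
\end{equation}
Moreover $f(\theta^{1/M})^M=f^{(N)}(\theta)=\lambda\rho_N\psi^{(N)}(\theta)=0$. Grouping the terms of $f(\theta^{1/M})$ by their exponents modulo $M$ and using \eqref{E:indep}, we get
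\[ f_j=-\sum_{l\geq1}f_{j+lM}\,\theta^l\qquad(0\leq j<M). \]
By \eqref{E:coeff}, the $l$th term has absolute value at most $\kappa q^{1-D-(l-1)(M-1)}$. So $|f_j|_\infty\leq\kappa q^{1-D}$ for $j<M$, and \eqref{E:coeff} gives the same bound for $j\geq M$. Thus $\|f\|<\delta$, and $f=0$ by \eqref{E:gap}.

Now $P:=Q^{(N)}B_N^{-1}$ satisfies $P\psi=f^{(N)}=0$, and $P(\theta)=\lambda\rho_NB_N(\theta)^{-1}$ is a $k^\times$-multiple of $\rho$. Multiplying $P$ by a power of $\LL_N$ and by a constant finishes this case.

\emph{Case 2: $\rho$ has entries in a finite separable extension $K$ of $k$.} Let $\beta=(\beta_i)$ be a basis of $K/k$, written as a column. Since $K=kK^q$, the vector $\beta^{(1)}$ is also a basis, so $\beta=U\beta^{(1)}$ with $U$ invertible over $k$. Thus the Kronecker product $\beta\otimes\psi$ satisfies the hypotheses of the lemma, with matrix $U\otimes B$ and field $KF$. Write $\rho=\sum\beta_i\eta_i$ with row vectors $\eta_i$ over $k$. Case~1, applied to the relation $\sum\eta_i\,\beta_i\psi(\theta)=0$, gives polynomial vectors $P_i$ with $\sum P_i\,\beta_i\psi=0$ and $P_i(\theta)=\eta_i$. Take $P=\sum\beta_iP_i$.

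\emph{Case 3: $\rho$ is arbitrary.} Its entries lie in $K^{1/M}=K(\theta^{1/M})$ for some finite separable $K/k$ and some power $M$ of $q$. Write $\rho=\sum_{j<M}\theta^{j/M}\eta_j$ with row vectors $\eta_j$ over $K$. By \eqref{E:indep} for $KF$, each $\eta_j\psi(\theta)$ vanishes. Apply Case~2 to each $\eta_j$ and take the corresponding linear combination.
\end{proof}

\subsection{From $t=0$ to $t=\infty$}
We regard $\ok(t)$ as a subfield of both $\laurent{\CC_\infty}{t}$ and $\laurent{\ok}{1/t}$.

\begin{lemma}\label{L:transfer}
Let $B\in\GL_m(\ok(t))$ be lower triangular, with $\deg_tB_{jj}<0$ for $j>1$. Let $\psi\in\laurent{\CC_\infty}{t}^m$ and $\hpsi\in\laurent{\ok}{1/t}^m$ be solutions of $X=BX^{(1)}$, and assume that the first entry of $\psi$ is $1$. If $P\in\Mat_{1\times m}(\ok(t))$ satisfies $P\psi=0$, then $P\hpsi=0$.
\end{lemma}

\begin{proof}
Otherwise there is a counterexample $P=(P_1,\ldots,P_{j-1},1,0,\ldots,0)$ with $j$ minimal. The first entry of $\psi$ is nonzero, so $j>1$. Since $B^{-1}$ is lower triangular, the vector
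\[ P':=P-B_{jj}P^{(1)}B^{-1} \]
vanishes in all positions $\geq j$. For either solution $X$ we have $P'X=PX-B_{jj}(PX)^{(1)}$. Hence $P'\psi=0$, and so $P'\hpsi=0$ by minimality. The nonzero series $y=P\hpsi$ therefore satisfies $y=B_{jj}y^{(1)}$. This is impossible, because $\deg_ty^{(1)}=\deg_ty$ and $\deg_tB_{jj}<0$.
\end{proof}

\section{CMSPL's and their deformations}\label{S:CMSPL}

\subsection{The two sums}
Let $\fs=(s_1,\ldots,s_r)$ be an index and let $\bu=(u_1,\ldots,u_r)\in A^r$. We call $(\fs,\bu)$ \emph{admissible} if $|u_j|_\infty<q^{s_jq/(q-1)}$ for all $j$. For such a pair put $w_j=s_1+\cdots+s_j$ and $w_0=0$, and consider the series
\begin{equation}\label{E:series}
\sum_{i_1\geq\cdots\geq i_j\geq0}\frac{u_1^{q^{i_1}}\cdots u_j^{q^{i_j}}}{\LL_{i_1}^{s_1}\cdots\LL_{i_j}^{s_j}}\qquad(1\leq j\leq r).
\end{equation}
Since
\[ \bigl\|u^{q^i}/\LL_i^{s}\bigr\|_\theta=q^{sq/(q-1)}\bigl(|u|_\infty\, q^{-sq/(q-1)}\bigr)^{q^i}, \]
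the series converges in $\TT(k_\infty)$. Call its sum $\cL_j$. By definition, the value at $\bu$ of the CMSPL of index $\fs$ is
\[ \Lis_\fs(\bu)=\cL_r(\theta). \]
The general term of \eqref{E:series} has degree at most $-i_1$ in $t$, so the series also converges $1/t$-adically in $\power{A}{1/t}$. Call this second sum $\hL_j$, and put $\cL_0=\hL_0=1$.

Both $(\cL_j)$ and $(\hL_j)$ solve the triangular system
\begin{equation}\label{E:system}
X_j=\sum_{l=0}^{j}\frac{u_{l+1}\cdots u_j}{(t-\theta^q)^{w_l}}\,X_l^{(1)}\qquad(0\leq j\leq r),
\end{equation}
where an empty product is $1$. Indeed, $\LL_{i+1}=(t-\theta^q)\LL_i^{(1)}$, so the $l$th summand collects the terms of \eqref{E:series} in which exactly $l$ of $i_1,\ldots,i_j$ are positive.

\subsection{MZV's in terms of CMSPL's}
For $s\geq1$, let $\Gamma_s\in A\setminus\{0\}$ be the Carlitz factorial, and let $H_{s-1}=\sum_ju_{s,j}t^j\in A[t]$ be the Anderson--Thakur polynomial. By \cite[(3.7.3), (3.7.4)]{AT90}, we have $|u_{s,j}|_\infty<q^{sq/(q-1)}$ and
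\[ \Gamma_s\sum_{\substack{a\in A\text{ monic}\\ \deg a=i}}a^{-s}=\sum_j\theta^j\,\frac{u_{s,j}^{q^i}}{L_i^s}\qquad(i\geq0). \]
Multiply these identities for $(s,i)=(s_1,i_1),\ldots,(s_r,i_r)$ and sum over $i_1>\cdots>i_r\geq0$. The indicator function of $i_l>i_{l+1}$ is that of $i_l\geq i_{l+1}$ minus that of $i_l=i_{l+1}$. Expanding gives the formula of \cite{C14} in the form used in \cite[Sec.~5.2]{CM21}:
\begin{equation}\label{E:MZV}
\zeta_A(\fs)=\frac{1}{\Gamma_{s_1}\cdots\Gamma_{s_r}}\sum_{\bj}\ \sum_{I\subset\{1,\ldots,r-1\}}(-1)^{|I|}\,\theta^{j_1+\cdots+j_r}\,\Lis_{\fs_I}(\bu_{\bj,I}).
\end{equation}
Here $\bj=(j_1,\ldots,j_r)$ with $0\leq j_l\leq\deg_tH_{s_l-1}$. The pair $(\fs_I,\bu_{\bj,I})$ is obtained from $\fs$ and $(u_{s_1,j_1},\ldots,u_{s_r,j_r})$ by merging positions $l$ and $l+1$ for every $l\in I$, adding the $s$'s and multiplying the $u$'s. All these pairs are admissible.

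\section{$v$-adic multiple zeta values}\label{S:vadic}

\subsection{The definition}\label{S:def}
Let $(\fs,\bu)$ be admissible, and put $n=w_r$ and $d=w_1+\cdots+w_r$. Label the coordinates of a column vector $\bx$ of length $d$ as $x_{j,h}$, with $1\leq j\leq r$ and $1\leq h\leq w_j$. The $t$-module $G$ attached to $(\fs,\bu)$ in \cite{CM19,CM21} is the $\Fq$-linear action $a\mapsto[a]$ of $\Fq[t]$ determined by
\begin{equation}\label{E:tmodule}
([t]\bx)_{j,h}=\theta x_{j,h}+
\begin{cases}
x_{j,h+1}&\text{if }h<w_j,\\[2pt]
\sum_{l=1}^{j}(-1)^{j-l}u_{l+1}\cdots u_j\,x_{l,1}^q&\text{if }h=w_j.
\end{cases}
\end{equation}
The special point $\bv\in A^d$ has $(j,w_j)$-coordinate $(-1)^{j-1}u_1\cdots u_j$ for each $j$, and its other coordinates are zero. Let $\be$ be the row vector with $\be\bx=x_{r,n}$. (In \cite{CM21} these objects are indexed by the reversed tuples, and the blocks are listed in the order $j=r,\ldots,1$. Thus $\be\bx$ is the $n$th coordinate there.)

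Write $[t]=\theta+J+E\tau$, where $\tau X=X^{(1)}\tau$. Here $E\in\Mat_d(A)$, and the shift matrix $J$ satisfies $J^n=0$ and $\be J=0$. The logarithm of $G$ \cite{A86} is the unique formal series
\[ \log_G=\sum_{i\geq0}C_i\tau^i\in\power{\Mat_d(k)}{\tau}\quad\text{with}\quad C_0=1,\quad\log_G\cdot[t]=(\theta+J)\cdot\log_G. \]
The $\Fq[t]$-module $G(A/vA)$ is finite, so there is a nonzero $a\in\Fq[t]$ with $[a]\bv\in vA^d$.

\begin{definition}[{\cite[Sec.~6.1]{CM21}}]\label{D:vadic}
With $a$ as above, put
\[ \Lis_\fs(\bu)_v=\frac{(-1)^{r-1}}{a(\theta)}\sum_{i\geq0}\be\,C_i\,([a]\bv)^{(i)}\in k_v. \]
The $v$-adic MZV $\zeta_A(\fs)_v$ is the right side of \eqref{E:MZV} with each $\Lis_{\fs_I}(\bu_{\bj,I})$ replaced by $\Lis_{\fs_I}(\bu_{\bj,I})_v$.
\end{definition}

The proof of Proposition~\ref{P:interp} will show again that this sum converges and that the result is independent of $a$. It also shows that $\Lis_\fs(\bu)_v=0$ if some $u_j$ is zero, so it does not matter whether such terms are kept in \eqref{E:MZV}.

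\subsection{$v$-adic evaluation at $t=\theta$}
We now continue certain series from $t=\infty$ to $t=\theta$ by rational approximation, in the manner of Krasner. For $p\in\CC_v[t]$, let $\|p\|_v$ be the largest $v$-adic absolute value of a coefficient. Let $\cR_v$ be the set of $f\in\laurent{\CC_v}{1/t}$ that admit a $1/t$-adically convergent expansion
\begin{equation}\label{E:expansion}
af=\sum_{i\geq0}\frac{p_i}{\LL_i^n},\qquad p_i\in\CC_v[t],\quad\|p_i\|_v\leq\kappa|v|_v^{q^i},
\end{equation}
for some nonzero $a\in\Fq[t]$, some $n\geq1$ and some constant $\kappa$. Given such an expansion, put
\begin{equation}\label{E:ev}
\ev_v(f)=\frac1{a(\theta)}\sum_{i\geq0}\frac{p_i(\theta)}{L_i^n}\in\CC_v.
\end{equation}
Each $\theta-\theta^{q^j}$ with $j\geq1$ is squarefree, so $|L_i|_v\geq|v|_v^i$ and the sum converges.

\begin{lemma}\label{L:ev}
The set $\cR_v$ is a $\CC_v[t]$-module containing $1$, and $\ev_v(f)$ depends only on $f$. The map $\ev_v$ is additive, $\ev_v(1)=1$, and $\ev_v(pf)=p(\theta)\ev_v(f)$ for $p\in\CC_v[t]$.
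\end{lemma}

\begin{proof}
In \eqref{E:expansion} we may replace $a$ by a nonzero multiple and $n$ by a larger integer. This multiplies the $p_i$ by elements of $A[t]$ and does not change \eqref{E:ev}. So expansions can be added and multiplied by polynomials, compatibly with \eqref{E:ev}. It remains to show that \eqref{E:ev} vanishes for every expansion of $f=0$. In that case
\[ S_N:=\sum_{i\leq N}p_i\,(\LL_N/\LL_i)^n=-\sum_{i>N}p_i\,(\LL_N/\LL_i)^n . \]
The first expression shows that $S_N$ is a polynomial. In the second, $\LL_N/\LL_i\in\power{A}{1/t}$, so $\|S_N\|_v\leq\kappa|v|_v^{q^{N+1}}$. The $N$th partial sum of $\sum p_i(\theta)/L_i^n$ is $S_N(\theta)/L_N^n$. Its absolute value is at most $\kappa|v|_v^{q^{N+1}-nN}$, which tends to $0$.
\end{proof}

\subsection{Interpretation of $v$-adic CMSPL's}

\begin{proposition}\label{P:interp}
For every admissible pair $(\fs,\bu)$, we have $\hL_r\in\cR_v$ and
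\[ \ev_v(\hL_r)=\Lis_\fs(\bu)_v. \]
\end{proposition}

\begin{proof}
We compute both sides from the inverse of $t-[t]$, where $t$ is a scalar that commutes with $\tau$. Put $W=(t-\theta-J)^{-1}=\sum_{h=0}^{n-1}J^h(t-\theta)^{-h-1}$. Then $t-[t]=W^{-1}(1-WE\tau)$, so
\begin{equation}\label{E:resolvent}
(t-[t])^{-1}=\sum_{i\geq0}(WE\tau)^iW=\sum_{i\geq0}R_i\tau^i,\qquad R_i:=W\cdot EW^{(1)}\cdots E^{(i-1)}W^{(i)}.
\end{equation}
This holds in $\power{\Mat_d(k(t))}{\tau}$. It also holds for the operators on $\laurent{k}{1/t}^d$ obtained by letting $\tau$ act as the twist, since $WE\tau$ lowers degrees in $t$. As $(t-\theta)\be W=\be$, the row vector
\[ \bh_i:=(t-\theta)\,\be R_i \]
has entries in $\LL_i^{-n}A[t]$.

The defining equation of $\log_G$ gives $(t-[t])^{-1}=\log_G^{-1}\cdot W\cdot\log_G$. Write $\log_G^{-1}=1+\sum_{j\geq1}C_j'\tau^j$ and compare coefficients of $\tau^i$:
\[ R_i=WC_i+\sum_{j=1}^iC_j'\,W^{(j)}C_{i-j}^{(j)}. \]
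The matrices $W^{(j)}$ with $j\geq1$ are regular at $t=\theta$, so
\begin{equation}\label{E:residue}
\bh_i(\theta)=\be\,C_i.
\end{equation}

Next define $\bg\in\laurent{k}{1/t}^d$ by $g_{j,h}=(-1)^{j-1}(t-\theta)^{h-w_j-1}\hL_j$. Then
\[ (t-[t])\,\bg=\bv. \]
Indeed, by \eqref{E:tmodule}, the $(j,h)$-coordinate of this equation reads $(t-\theta)g_{j,h}=g_{j,h+1}$ when $h<w_j$, and it is \eqref{E:system} multiplied by $(-1)^{j-1}$ when $h=w_j$.

Take any nonzero $a\in\Fq[t]$ with $\bx:=[a]\bv\in vA^d$. Since $t$ and $[t]$ commute, we have $(t-[t])[a]\bg=\bx$, and $a(t)-[a]=T\cdot(t-[t])$ for some polynomial $T$ in $t$ and $[t]$ over $\Fq$. By \eqref{E:resolvent},
\[ a(t)\,\bg=T\bv+[a]\bg=T\bv+\sum_{i\geq0}R_i\bx^{(i)}. \]
Multiplying by $(t-\theta)\be$ gives
\[ (-1)^{r-1}a(t)\,\hL_r=(t-\theta)\,\be T\bv+\sum_{i\geq0}\bh_i\bx^{(i)}. \]
The first term on the right is a polynomial vanishing at $\theta$, which we absorb into the term $i=0$. Since $\bh_i\bx^{(i)}\in v^{q^i}\LL_i^{-n}A[t]$, this is an expansion of the form \eqref{E:expansion}. By \eqref{E:residue},
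\[ (-1)^{r-1}a(\theta)\ev_v(\hL_r)=\sum_{i\geq0}\be\,C_i\bx^{(i)}, \]
which is the formula of Definition~\ref{D:vadic}.
\end{proof}

Applying the proposition to the initial segments of $(\fs,\bu)$ shows that every $\hL_j$ lies in $\cR_v$.

\begin{example}
Let $q=2$, $\fs=(1)$ and $\bu=(1)$, so that $\zeta_A(1)=\cL_1(\theta)$. The equation $X=1+X^{(1)}/(t-\theta^2)$ has only one solution in $\laurent{k}{1/t}$, by degrees. One checks that it is $\hL_1=(t-\theta)^2/(t^2+t)$. Hence $\zeta_A(1)_v=0$ for every $v$.
\end{example}

\subsection{The main result}

\begin{proof}[Proof of Theorem~\ref{T:main}]
Take finitely many indices $\fs_1,\ldots,\fs_b$. Form a column vector $\psi$ over $\TT(k_\infty)$ by listing first $1$, and then the series $\cL_1,\ldots,\cL_r$ of each admissible pair that occurs in \eqref{E:MZV} for one of these indices. Form $\hpsi$ from the series $\hL_j$ in the same way. By \eqref{E:system},
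\[ \psi=B\psi^{(1)}\qquad\text{and}\qquad\hpsi=B\hpsi^{(1)} \]
for one lower triangular matrix $B$ over $\cO$. Its first diagonal entry is $1$, and the others are negative powers of $t-\theta^q$. Thus Lemmas~\ref{L:lift} and~\ref{L:transfer} apply. By \eqref{E:MZV}, Definition~\ref{D:vadic} and Proposition~\ref{P:interp}, there are row vectors $\mu_i$ over $k$ with
\begin{equation}\label{E:both}
\zeta_A(\fs_i)=\mu_i\,\psi(\theta),\qquad\zeta_A(\fs_i)_v=\mu_i\,\ev_v(\hpsi).
\end{equation}

Suppose that $\sum c_i\zeta_A(\fs_i)=0$ with $c_i\in\ok$, and put $\rho=\sum c_i\mu_i$. Lemma~\ref{L:lift} gives a row vector $P$ over $\ok[t]$ with $P\psi=0$ and $P(\theta)=\rho$. Lemma~\ref{L:transfer} gives $P\hpsi=0$. By Lemma~\ref{L:ev},
\[ 0=\ev_v(P\hpsi)=\rho\,\ev_v(\hpsi)=\sum c_i\zeta_A(\fs_i)_v. \]
So the map $\oZ_n\to\oZ_{n,v}$ is well defined. It is onto because its image contains a spanning set.

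Now let $q-1$ divide $n$, and put
\[ \omega=(-\theta)^{nq/(q-1)}\prod_{i\geq1}\bigl(1-t/\theta^{q^i}\bigr)^{-n}\in\TT(k_\infty),\qquad\text{so that}\quad\omega=(t-\theta^q)^{-n}\omega^{(1)}. \]
The value $\omega(\theta)$ is the $n$th power of the Carlitz period, and Carlitz~\cite{Ca35} proved that $\zeta_A(n)=\gamma\,\omega(\theta)$ for some $\gamma\in k$. Take $\fs_1=(n)$ above. Append the entry $\omega$ to $\psi$, the entry $0$ to $\hpsi$, and the diagonal entry $(t-\theta^q)^{-n}$ to $B$. The three lemmas still apply, and with $\rho=(\mu_1,-\gamma)$ they give $\zeta_A(n)_v-\gamma\cdot0=0$. Finally, $\ok\cdot\zeta_A(n)$ is a line because $|\zeta_A(n)|_\infty=1$.
\end{proof}

The argument did not require the indices to have the same weight. It also extends to products.

\begin{corollary}[Chang--Chen--Mishiba \cite{CCM22}]
If a polynomial over $\ok$ vanishes at $(\zeta_A(\fs_1),\ldots,\zeta_A(\fs_b))$, then it vanishes at $(\zeta_A(\fs_1)_v,\ldots,\zeta_A(\fs_b)_v)$.
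\end{corollary}

\begin{proof}
Multiply two expansions \eqref{E:expansion} with the same $n$, and group the terms $(i,j)$ by $\max(i,j)$. The result is an expansion with exponent $2n$. Hence $\cR_v$ is a ring and $\ev_v$ is multiplicative. The first entry of $\psi$ is $1$, so by \eqref{E:both} a relation of degree at most $e$ can be written as $\rho\,\psi^{\otimes e}(\theta)=0$, and its $v$-adic counterpart is $\rho\,\ev_v(\hpsi^{\otimes e})=0$. The Kronecker power $B^{\otimes e}$ is again lower triangular and invertible over $\cO$, and its diagonal entries after the first have negative degree. So \eqref{E:chain} applies to $\psi^{\otimes e}$ and $\hpsi^{\otimes e}$.
\end{proof}

\end{document}
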